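\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ux}{\underline{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfU}{\bm{U}}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfY}{\bm{Y}}
\newcommand{\bfZ}{\bm{Z}}
\allowdisplaybreaks

\begin{document}

\title[Efficient tests for a generalized Pareto process]{Distribution-Free and Efficient Tests\\ for a Generalized Pareto Process}
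\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ independent copies of a continuous stochastic process, we ask whether it is a generalized Pareto process above a given marginal quantile. Neither the generator nor the margins are known. We construct rank statistics that are standard normal under this hypothesis, for every $n$ and every generator, up to an explicit and exponentially small error.

We then determine the largest asymptotic power that any test of the hypothesis can have against a local alternative, and we show that the rank tests attain it. No density or smoothness assumption on the dependence structure is needed, and the results cover random vectors as well as processes.

Finally we obtain a single omnibus test that keeps its level for every $n$ and is consistent against every fixed alternative with continuous margins. As the level tends to zero, its asymptotic relative efficiency tends to one, at every generator and in every detectable direction.
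\end{abstract}

\maketitle

\section{Introduction}

The peaks-over-threshold method extrapolates from observed extremes to unobserved ones. For multivariate and functional data it rests on one assumption: after the margins have been standardized, the exceedances over a high threshold look the same, up to scale, as those over any higher threshold. The processes with this property are the generalized Pareto processes (GPP) of \citet{bhz08} and \citet{fh14}.

A user of the method wants to check this assumption before choosing a model for the dependence. The hypothesis then contains two infinite-dimensional nuisance parameters, namely the law of a stochastic process, called the generator, and one marginal distribution function (df) for each site. Two questions arise. Is there a useful test whose level is guaranteed whatever these parameters are? And how small a departure from a GPP can such a test detect? This paper answers both.

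\subsection{Previous work}

Let $S$ be a compact metric space of sites. The main examples are $S=[0,1]$ and finite $S$. Processes are set in bold type, and operations on functions are pointwise. A \emph{generator} is a process $\bfZ\in C(S)$ that is nonnegative, is bounded by a constant, and has $E(Z_t)=1$ for all $t$.

\begin{definition}\label{def:null}
Let $0<c<1$. A process $\bfX\in C(S)$ satisfies the hypothesis $H_0(c)$ if there are a generator $\bfZ\le1/c$ and nonincreasing functions $q_t:\R\to[0,c]$ such that
\[
(q_t(X_t))_{t\in S}\quad\text{and}\quad\big((W/Z_t)\wedge c\big)_{t\in S}
\]
have the same finite-dimensional distributions. Here $W$ is uniform on $(0,1)$ and independent of $\bfZ$.
\end{definition}

If the marginal df $F_t$ are continuous, one may take $q_t=(1-F_t)\wedge c$, and $H_0(c)$ says that the copula process is generalized Pareto above $1-c$. Nothing is required below the threshold. We write $k=nc$ for the expected number of exceedances per site in a sample of size $n$.

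Let $\X$ be the set of continuous $x:S\to(0,\infty]$ other than the constant $\infty$, with the metric $\norm{1/x-1/y}_\infty$, and put $\ux=\min_tx_t$. The \emph{exponent measure} of $\bfZ$ is $\nu=\nu_{\bfZ}=\int_0^\infty P(w/\bfZ\in\cdot)\,dw$ on $\X$. With $\theta=E(\max\bfZ)$ it satisfies
\begin{equation}\label{eq:hom}
\int f(\lambda x)\,\nu(dx)=\frac1\lambda\int f\,d\nu,\qquad \nu(x_t\le u)=u,\qquad \nu(\ux\le u)=\theta u .
\end{equation}
Weighting $P$ by $\max\bfZ/\theta$ and replacing $\bfZ$ by $\theta\bfZ/\max\bfZ$ leaves $\nu$ unchanged. We call the resulting generator \emph{normalized}.

Our starting point is \citet{af12}. They perturb the law of $W$ in two one-parameter families, prove local asymptotic normality (LAN), and derive optimal tests. In their setting no unknown marginal transformations are present, and the optimal tests require a functional of the generator. Their omnibus test, modeled on \citet{fm09}, avoids this functional. It loses efficiency in the first family and has efficiency zero in the second.

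Several tests allow unknown margins. \citet{ehl06} test the bivariate extreme value condition by ranks. They assume that the exponent measure has a continuous density, and their limit law contains unknown functions that must be estimated. \citet{af13} treat vectors and processes. Their test examines the diagonal of the copula and, when the margins are unknown, counts exceedances in a vanishing fraction of the sample. \citet{wd19} and \citet{eyz21} check multivariate regular variation through the radius and angle of a random vector. \citet{cekl15} give asymptotically distribution-free tests for parametric families of tail copulas. Expansions of rank-based tail dependence estimators are available for functional data \citep{es21} and in high dimensions \citep{bcev26}, under conditions on partial derivatives. We know of no earlier rank test of $H_0(c)$ with a distribution-free calibration in finite samples, and of no optimality result for this hypothesis, even for two sites.

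\subsection{Overview of the present paper}

The construction starts from a simple fact. Under $H_0(c)$, the joint law of the highest ranks in a sample is essentially independent of the sample size. In Section~\ref{sec:finite} we split the data into blocks with expected sizes proportional to $1,1/2,1/3,\dots$, and compare each block with the larger ones. This yields statistics that are standard normal up to an exponentially small error (Theorem~\ref{thm:exact}).

Section~\ref{sec:local} computes their power against local alternatives in an arbitrary direction $h\in L^2(\nu)$ (Theorem~\ref{thm:power}). The best power obtainable from these statistics at level $\alpha$ is
\begin{equation}\label{eq:envelope}
1-\Phi\big(u_\alpha-I(h)^{1/2}\big),
\end{equation}
where $\Phi$ is the standard normal df, $u_\alpha=\Phi^{-1}(1-\alpha)$, and $I(h)$ is given in \eqref{eq:info}. In Section~\ref{sec:envelope} we prove that no test of $H_0(c)$ does better, whether or not it is based on ranks, and even if it uses the whole sample (Theorem~\ref{thm:envelope}). This holds at every generator.

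In Section~\ref{sec:adaptive} we attain \eqref{eq:envelope} without knowing the generator, and we construct the omnibus test. Section~\ref{sec:models} returns to the two families of \citet{af12}. In the second one, no valid test has nontrivial local power. In the first one we compute the envelope explicitly for the Brown--Resnick generator.

Several ingredients are known. The independence of sequential ranks with varying scores is the validity theorem for online conformal $p$-values \citep{vgs05,vovk21}. The operator $V$ below is the Hardy-type isometry of \citet{bhs65}, which also underlies the martingale transform of \citet{khm81}. Bounding power by means of least favorable hypotheses is standard in semiparametrics \citep{chs96}. What is new is the reduction of $H_0(c)$ to exchangeability, the fact that harmonic block sizes make this reduction lossless, and the construction of least favorable hypotheses when changes of the margins may be singular.

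The threshold $c$ is taken as given throughout. The statements on the level hold for every $n$, whereas those on power are asymptotic. The approach to the envelope can be slow, because the first of $B$ blocks holds a fraction of order $1/\log B$ of the data and serves only for comparison.

\section{Testing with a fixed sample size}\label{sec:finite}

\subsection{The test statistic}

A \emph{score function} consists of distinct sites $t_1,\dots,t_d$, a number $\beta\in(0,1)$, and a function $g:[0,\infty]^d\to\R$ that is twice continuously differentiable on $[0,\infty)^d$ and satisfies
\[
g(x)=g(x\wedge\beta),\qquad g(\beta,\dots,\beta)=0 .
\]
For a function $x$ on $S$ we write $g(x)=g(x_{t_1},\dots,x_{t_d})$. The score functions form a linear space $\cD$. Let $\abs g$ be the largest of $d$, $1/(1-\beta)$, and the suprema of the absolute first and second partial derivatives.

Let $\bfX^{(1)},\dots,\bfX^{(n)}$ be independent copies of $\bfX$. Choose an integer $B$ and put
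\[
\pi_b=\frac{1/b}{1+1/2+\dots+1/B},\qquad k_b=k\pi_b,\qquad 1\le b\le B.
\]
Assign each observation independently to block $b$ with probability $\pi_b$. Let $R^{(i)}_t$ be the number of observations $l$ in the block of $i$ with $X^{(l)}_t\ge X^{(i)}_t$. For $a\le b$ define
\[
A_{a,b}=\sum_{i\text{ in block }a}g\big(R^{(i)}/k_b\big).
\]
Thus the same function of the ranks is evaluated on each of the blocks $1,\dots,b$. With independent uniform variables $W'_b$ for breaking ties, put
\begin{gather*}
p_b=\frac{\#\{a\le b:A_{a,b}<A_{b,b}\}+W'_b\,\#\{a\le b:A_{a,b}=A_{b,b}\}}b,\\
T_n(g)=\sum_{b=1}^B\pi_b^{1/2}\,\Phi^{-1}(p_b),\qquad
\eps_n(g)=d\sum_{b=1}^B\exp\big(-(1-\beta)^2k_b/2\big).
\end{gather*}

\subsection{The distribution under the hypothesis}

\begin{theorem}\label{thm:exact}
Suppose that $H_0(c)$ holds. For all $n$, $B$ and $g\in\cD$, the law of $(p_1,\dots,p_B)$ is within total variation distance $\eps_n(g)$ of the uniform distribution on $(0,1)^B$. In particular, the law of $T_n(g)$ is within $\eps_n(g)$ of $N(0,1)$, and
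\[
p_n(g)=1-\Phi(T_n(g))+\eps_n(g)
\]
satisfies $P(p_n(g)\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
For a point configuration $\Xi$ in $\X$ define
\begin{equation}\label{eq:G}
G_\kappa(\Xi)=\sum_{x\in\Xi}g\Big(\big(\kappa^{-1}\#\{y\in\Xi:y_t\le x_t\}\big)_{t\in S}\Big).
\end{equation}
Condition on the assignment to blocks, and consider a block $a$ of size $m$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process, and let $\bfZ^{(i)}$ be independent copies of $\bfZ$, independent of these points. After reordering the block, we may represent its values $q_t(X_t)$ at the sites of $g$ as
\[
\frac{\Gamma_i}{\Gamma_{m+1}Z^{(i)}_t}\wedge c,\qquad i\le m .
\]
The points $\Gamma_i/\bfZ^{(i)}$, $i\ge1$, that lie in $\X$ form a Poisson process $\Xi_a$ with intensity $\nu$, whatever $m$ is.

Call $i$ an exceedance at $t$ if $\Gamma_i/Z^{(i)}_t<c\Gamma_{m+1}$. Since $\bfZ\le1/c$, no $i>m$ is an exceedance. The exceedances are almost surely untied, and $q_t$ is nonincreasing. They therefore have the same ranks at $t$ in the block as in $\Xi_a$. All other ranks, in either configuration, are larger than the number of exceedances. If this number is at least $\beta k_a$ at each site of $g$, it follows that
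\begin{equation}\label{eq:coupling}
A_{a,b}=G_{k_b}(\Xi_a)\qquad\text{for all }b\ge a .
\end{equation}
Unconditionally, the number of exceedances at $t$ in block $a$ is binomial with mean $k_a$. By Chernoff's inequality, \eqref{eq:coupling} holds for all $a$ outside an event of probability at most $\eps_n(g)$.

It remains to treat the $p_b$ computed from the right side of \eqref{eq:coupling}, where $\Xi_1,\dots,\Xi_B$ are independent and identically distributed (iid). Let $\mathcal G_b$ be the $\sigma$-field of events that depend on $\Xi_1,\dots,\Xi_B,W'_{b+1},\dots,W'_B$ and are invariant under permutations of $\Xi_1,\dots,\Xi_b$. Given $\mathcal G_b$, the value $G_{k_b}(\Xi_b)$ is a uniform draw from the $b$ values $G_{k_b}(\Xi_a)$, $a\le b$. Hence $p_b$ is uniform and independent of $\mathcal G_b$. As $p_{b+1},\dots,p_B$ are $\mathcal G_b$-measurable, the assertion follows.
\end{proof}

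\section{Testing against local alternatives}\label{sec:local}

Unless stated otherwise, we assume from now on that, as $n\to\infty$,
\begin{equation}\label{eq:regime}
c=c_n\to0,\qquad k\to\infty,\qquad B\to\infty,\qquad B\le k^{1/2}.
\end{equation}
We fix a generator and write $\ip{\cdot,\cdot}$ and $\norm\cdot$ for the inner product and norm of $L^2=L^2(\nu)$.

\subsection{Local asymptotic normality}

\begin{definition}\label{def:alt}
A \emph{local alternative with direction $h\in L^2$} is a sequence of laws $P_n$ under which $X_t=r_n(t,Y_t)$, where
\begin{enumerate}
\item $\bfY$ is a continuous process with values in $(0,\infty]$, whose law on $\{\ux<2\}$ is $c(1+k^{-1/2}h_n)\nu$, with $h_n\to h$ in $L^2$;
\item $r_n:S\times(0,\infty]\to\R$ is continuous, and $r_n(t,\cdot)$ is nonincreasing on $(0,\infty]$ and strictly decreasing on $(0,2]$.
\end{enumerate}
\end{definition}

The law of $\bfY$ outside $\{\ux<2\}$ is arbitrary, and the values of $h$ there play no role. We write $H(\mu,\mu')^2=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$ for the squared Hellinger distance of finite measures. We use two standard facts; see \citet[Chapters 1 and 3]{reiss93} for the first, and \citet[Chapters 6, 7 and 15]{vdv98} for the theory behind the second.

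\smallskip\noindent\emph{Fact 1.} Among $n$ iid observations, those that fall in a set of probability $p$ form a point process within total variation distance $O(p)$ of the Poisson process with the same intensity, uniformly in $n$. Two Poisson processes with finite intensities $\mu,\mu'$ are within total variation distance $H(\mu,\mu')$.

\smallskip\noindent\emph{Fact 2.} Let $N$ be a Poisson process with intensity $k\nu$. The variables $\Delta_n(f)=k^{-1/2}\int f\,d(N-k\nu)$, $f\in L^2$, are jointly asymptotically centered normal with covariances $\ip{f,f'}$. If $h_n\to h$ in $L^2$, the loglikelihood ratio of the intensity $k(1+k^{-1/2}h_n)\nu$ to $k\nu$ is $\Delta_n(h)-\norm h^2/2+o_P(1)$. Consequently, tests with asymptotic rejection probability at most $\alpha$ in direction $h'$ have asymptotic power at most $1-\Phi(u_\alpha-\norm{h-h'})$ in direction $h$.

\smallskip
By \eqref{eq:hom}, the dilations $D_\lambda f=\lambda^{1/2}f(\lambda\,\cdot)$ form a unitary group on $L^2$. It is strongly continuous, since it acts by dilation of $w$ in $L^2(dw\otimes P)$. Define an operator $V$ and its adjoint by
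\[
Vf=f-\int_1^\infty f(\lambda\,\cdot)\,\frac{d\lambda}\lambda,\qquad V^*h=h-\int_0^1h(s\,\cdot)\,ds .
\]
Here $Vf=f-\int_0^\infty e^{-\tau/2}D_{e^\tau}f\,d\tau$. In the spectral representation of the group, $V$ is therefore multiplication by $1-(1/2-i\omega)^{-1}$, which has modulus one. So $V$ is unitary.

Let $\cH_\lambda\subset L^2$ consist of the functions of $x\wedge\lambda$ that vanish for $\ux\ge\lambda$, and let $\Pi_\lambda$ be the orthogonal projection onto it. Then $\Pi_\lambda=D_{1/\lambda}\Pi_1D_\lambda$ is strongly continuous in $\lambda$. By the monotone class theorem, $\cD$ is dense in $\cH_1$. For $g\in\cD$ put
\[
g^\circ(x)=g(x)+\sum_{j=1}^d\int\partial_jg(y)\,1\{x_{t_j}\le y_{t_j}\}\,\nu(dy).
\]
Let $\cR\subset\cH_1$ be the closure of $\{g^\circ:g\in\cD\}$, with projection $\Pi_\cR$. For $\lambda\ge1$ we have $g(\lambda\,\cdot)\in\cD$ and $(g(\lambda\,\cdot))^\circ=g^\circ(\lambda\,\cdot)$. Hence $D_\lambda\cR\subset\cR$ for $\lambda\ge1$, and $V\cR$ is a closed subspace of $\cR$. Differentiating \eqref{eq:hom} in $\lambda$ gives
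\begin{equation}\label{eq:euler}
\int\sum_jx_{t_j}\partial_jg(x)\,\nu(dx)=-\int g\,d\nu,\qquad\text{that is,}\qquad\int g^\circ\,d\nu=0 .
\end{equation}
The \emph{information} in direction $h$ is
\begin{equation}\label{eq:info}
I(h)=\norm{\Pi_\cR V^*h}^2=\sup_{g\in\cD}\frac{\ip{Vg^\circ,h}^2}{\norm{g^\circ}^2},
\end{equation}
with $0/0=0$. It is the squared norm of the projection of $h$ onto $V\cR$.

\subsection{The asymptotic power of the rank tests}

The next lemma is a Poisson version of the usual linearization of multivariate rank statistics \citep{rsz72}. All derivatives fall on $g$, so nothing is required of $\nu$.

\begin{lemma}\label{lem:linear}
Let $N$ be a Poisson process with intensity $\kappa\nu$. Outside an event of probability at most $d\exp(-(1-\beta)^2\kappa/2)$,
\[
G_\kappa(N)=\kappa\int g\,d\nu+\int g^\circ\,d(N-\kappa\nu)+O_P(\abs g^5),
\]
uniformly in $\kappa$ and $g\in\cD$.
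\end{lemma}

\begin{proof}
Write $x_j=x_{t_j}$, $\bar N=N-\kappa\nu$ and $e_j(u)=\kappa^{-1}\bar N(x_j\le u)$. Discard the event that $N(x_j\le1)<\beta\kappa$ for some $j$. The term of $x$ in \eqref{eq:G} is then the value of $g$ at the point with coordinates $x_j\wedge1+e_j(x_j)1\{x_j\le1\}$. Only $O_P(d\kappa)$ points have some $x_j\le1$, and Doob's inequality gives $E\sum_j\sup_{u\le1}e_j(u)^2\le4d/\kappa$. By Taylor's formula,
\[
G_\kappa(N)=\int g\,dN+\sum_j\int\partial_jg(y)e_j(y_j)\,N(dy)+O_P(\abs gd^4).
\]
Substitute $N=\kappa\nu+\bar N$ in the sum. The part with $\kappa\nu$ equals $\int(g^\circ-g)\,d\bar N$. The $j$th term of the other part is
\[
\kappa^{-1}\iint\partial_jg(y)1\{x_j\le y_j\}\,\bar N(dx)\,\bar N(dy).
\]
Its diagonal part $\kappa^{-1}\int\partial_jg\,dN$ has mean absolute value at most $\abs g$. Its off-diagonal part is a double Wiener--It\^o integral with second moment at most $2\abs g^2$.
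\end{proof}

\begin{theorem}\label{thm:power}
Let $g_n\in\cD$ satisfy $\abs{g_n}\le\log k$ for large $n$, and suppose that $g_n^\circ\to f\ne0$ in $L^2$. Then $\eps_n(g_n)\to0$ and, under every local alternative with direction $h$,
\[
T_n(g_n)\to_DN\big(\ip{Vf,h}/\norm f,\,1\big).
\]
\end{theorem}

\begin{proof}
We have $k_b\ge k^{1/2}/(1+\log k)$ for all $b$, which gives $\eps_n(g_n)\to0$. Put $\tilde f=f/\norm f$.

Let $N_1,\dots,N_B$ be independent Poisson processes with intensities $k_a\nu$, let $N$ be their sum, and compute $T_n$ from $A_{a,b}=G_{k_b}(N_a)$. We will show that
\begin{equation}\label{eq:central}
T_n=\Delta_n(V\tilde f)+o_P(1).
\end{equation}
This suffices for the following reason. By Fact 1, the observations of $\bfY$ in $\{\ux<2\}$, with their block labels, may be replaced by Poisson processes. Extend these by the intensities $k_a\nu$ outside $\{\ux<2\}$. By Fact 2 the resulting law is contiguous to that of $(N_a)$, with the loglikelihood ratio stated there. With probability tending to one, each block $a$ therefore has at least $\beta k_a$ points with $x_t<1$ at each site of $g_n$. On that event the points outside $\{\ux<2\}$ do not affect $A_{a,b}$. Le Cam's third lemma and \eqref{eq:central} then give the theorem.

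Let $\Xi_a$ be obtained by multiplying the points of $N_a$ by $k_a$. The $\Xi_a$ are iid with intensity $\nu$, and $A_{a,b}=G_{k_b}(\Xi_a)$. Define
\[
\Lambda_{a,b}=k_b^{-1/2}\int\tilde f(x/k_b)\,(\Xi_a-\nu)(dx),\qquad
e_b=\Phi^{-1}(p_b)-\Lambda_{b,b}+\frac1b\sum_{a\le b}\Lambda_{a,b}.
\]
Each $\Lambda_{a,b}$ is centered with variance one, so $E(e_b^2)\le4$. With $\mathcal G_b$ as in the proof of Theorem~\ref{thm:exact}, we have $E(e_b\mid\mathcal G_b)=0$, and $e_{b'}$ is $\mathcal G_b$-measurable for $b'>b$. Hence the $e_b$ are orthogonal.

Take any sequence $b=b_n\le B$ tending to infinity. Lemma~\ref{lem:linear}, applied to the points of $\Xi_a$ divided by $k_b$, yields
\[
\frac{A_{a,b}-k_b\int g_n\,d\nu}{k_b^{1/2}\norm f}=\Lambda_{a,b}+o_P(1).
\]
The variables on the left are iid in $a$ and asymptotically standard normal. Their empirical df thus converges uniformly to $\Phi$ in probability, and $\Phi^{-1}(p_b)=\Lambda_{b,b}+o_P(1)$. Both $\Phi^{-1}(p_b)$ and $\Lambda_{b,b}$ have second moment one and limit law $N(0,1)$, so their squares are uniformly integrable. The average of the $\Lambda_{a,b}$ has variance $1/b$. Therefore $E(e_b^2)\to0$.

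Since $\pi_b\to0$ for fixed $b$, we conclude that $E(\sum_b\pi_b^{1/2}e_b)^2=\sum_b\pi_bE(e_b^2)\to0$. Collecting the terms that belong to block $a$, and using $k_a/k_b=b/a$, we obtain
\[
T_n=k^{-1/2}\sum_{a=1}^B\int f_a\,d(N_a-k_a\nu)+o_P(1),\qquad
f_a=\tilde f-\frac1a\sum_{b=a}^B\Big(\frac ba\Big)^{-3/2}D_{b/a}\tilde f .
\]
We have $\norm{f_a}\le4$. The last sum is a Riemann sum, so $f_a\to V\tilde f$ when $a\to\infty$ and $B/a\to\infty$. For fixed $K$, the indices with $a\le K$ or $a\ge B/K$ have total weight $\sum\pi_a\to0$. Hence $\sum_a\pi_a\norm{f_a-V\tilde f}^2\to0$, which is \eqref{eq:central}.
\end{proof}

By \eqref{eq:central}, the random splitting and the tie-breaking have no first-order effect. The case $h=0$ shows that the level is kept asymptotically when the GPP is only an approximation, with relative error $o(k^{-1/2})$ in $L^2$. If $I(h)>0$, the choice $f=\Pi_\cR V^*h$ gives the power \eqref{eq:envelope}.

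\section{The power envelope}\label{sec:envelope}

We must show that every direction orthogonal to $V\cR$ can be imitated within the hypothesis. The usual method adds scores for the generator to scores for the margins. It is not available here, because a small change of the margins can make $\nu$ singular with respect to itself. This happens, for example, for discrete generators. We shall instead deform the scaling flow $x\mapsto e^\tau x$ site by site, show that the perturbed measure is almost homogeneous under the new flow, and then correct it.

Let $\cC$ be the set of continuous functions $S\to(0,1]$ other than the constant $\one$. For a measure $\mu$ on $\X$, let $\bar\mu$ be its image under $x\mapsto x\wedge1$, restricted to $\cC$. We identify $\cH_1$ with $L^2(\bar\nu)$. For a finite measure $\mu$ on $\cC$ and $\tau\ge0$, let $\Theta_\tau\mu$ be $e^\tau$ times its image under $x\mapsto(e^\tau x)\wedge1$, restricted to $\cC$. We use the notation $\nu_{\bfZ}$ also when $E(Z_t)\ne1$.

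\subsection{Almost homogeneous measures}

\begin{lemma}\label{lem:stable}
For every finite measure $\mu$ on $\cC$ there is a process $\bfZ\in C(S)$ with $0\le\bfZ\le e\mu(\cC)$ such that
\[
H(\mu,\bar\nu_{\bfZ})^2\le13\,H(\Theta_1\mu,\mu)^2+2\int_0^1H(\Theta_\tau\mu,\mu)^2\,d\tau .
\]
\end{lemma}

\begin{proof}
Partition $\cC$ into the layers $L_j=\{e^{-j}\le\ux<e^{1-j}\}$, $j\ge1$. A subscript $j$ denotes restriction to $L_j$. The map $\phi(x)=(ex)\wedge1$ sends $L_{j+1}$ onto $L_j$. Disintegrating $\mu_{j+1}$ along $\phi$ gives a Markov kernel $K_j$ from $L_j$ to $L_{j+1}$ with
\[
\mu_{j+1}=e^{-1}(\Theta_1\mu)_jK_j .
\]
We may assume that $K_j(y,\cdot)$ is concentrated on $\phi^{-1}(y)$ for every $y$, by using the point mass at $y/e$ on the exceptional set.

Define $\mu'$ by $\mu'_1=\mu_1$ and $\mu'_{j+1}=e^{-1}\mu'_jK_j$. Markov kernels contract $H$, so
\[
H(\mu_{j+1},\mu'_{j+1})\le e^{-1/2}\big(H(\mu_j,\mu'_j)+H((\Theta_1\mu)_j,\mu_j)\big).
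\]
Taking $\ell^2$-norms in $j$ gives $H(\mu,\mu')\le(e^{1/2}-1)^{-1}H(\Theta_1\mu,\mu)$. Put $\mu^*=\int_0^1\Theta_\tau\mu'\,d\tau$. By convexity of $H^2$,
\[
H(\mu^*,\mu)^2\le\int_0^1H(\Theta_\tau\mu',\mu)^2\,d\tau\le2eH(\mu',\mu)^2+2\int_0^1H(\Theta_\tau\mu,\mu)^2\,d\tau .
\]
As $2e(e^{1/2}-1)^{-2}<13$, it remains to identify $\mu^*$.

Let $m=\mu(L_1)$. If $m=0$, take $\bfZ=0$. Otherwise let $y_1,y_2,\dots$ be the Markov chain with initial law $\mu_1/m$ and kernels $K_j$. Then $\mu'_j$ is $me^{1-j}$ times the law of $y_j$. Since $\phi(y_{j+1})=y_j$, the functions $e^{j-1}y_j$ increase to a limit $y$ with $y_j=(e^{1-j}y)\wedge1$ for all $j$. In particular $y\in\X$ and $y\ge e^{-1}$. Substituting $w=e^{\tau+1-j}$, we find on $\cC$
\[
\mu^*=m\int_0^eP\big((wy)\wedge1\in\cdot\big)\,dw=m\int_0^\infty P\big((wy)\wedge1\in\cdot\big)\,dw .
\]
This is $\bar\nu_{\bfZ}$ for $\bfZ=m/y\le em$.
\end{proof}

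\subsection{Least favorable hypotheses}

A \emph{change of margins} is a homeomorphism $\Psi$ of $\cC$ of the form $\Psi(x)_t=\psi_t(x_t)$, with increasing bijections $\psi_t$ of $(0,1]$. We write $\Psi\mu$ for the image of $\mu$.

\begin{proposition}\label{prop:tangent}
Let $h\perp V\cR$ and $\eta>0$. There is a bounded $h'\in L^2$ with $\norm{h-h'}\le\eta$ that has the following property. For all small $\eps>0$ there are a change of margins $\Psi_\eps$ and a continuous process $0\le\bfZ_\eps\le3\theta$ such that
\[
\limsup_{\eps\downarrow0}\,\eps^{-1}H\big(\Psi_\eps^{-1}\bar\nu_{\bfZ_\eps},\,(1+\eps\Pi_1h')\bar\nu\big)\le\eta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the radial derivative of $h$.} Fix $f\in\cR$ and put $\varrho(s)=\ip{f,h(s\,\cdot)}$ for $0<s\le1$. This function is continuous and $O(s^{-1/2})$. Since $f(\cdot/s)\in\cR$ and $V^*h\perp\cR$,
\[
0=s^{-1}\ip{f(\cdot/s),V^*h}=\ip{f,(V^*h)(s\,\cdot)}=\varrho(s)-s^{-1}\int_0^s\varrho(u)\,du .
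\]
So $\varrho$ is constant, which means that $h(s\,\cdot)-h\perp\cR$. For $\gamma>0$ put
\[
\tilde h=\gamma^{-1}\int_0^\gamma h(e^{-\tau}\cdot)\,d\tau,\qquad\zeta=\gamma^{-1}\big(h(e^{-\gamma}\cdot)-h\big).
\]
Then $\zeta\perp\cR$, and
\begin{equation}\label{eq:radial}
\tilde h(e^{-\tau}\cdot)-\tilde h=\int_0^\tau\zeta(e^{-\sigma}\cdot)\,d\sigma .
\end{equation}
Fix $\gamma$ with $\norm{\tilde h-h}\le\eta/2$, and then a bounded $h'$ with $\norm{h'-\tilde h}\le\eta/6$.

Define $v_t(u)=\int1\{x_t\le u\}\zeta\,d\nu$ for $u\le1$. By Fubini's theorem, $\zeta\perp\cR$ says that
\begin{equation}\label{eq:parts}
\int\sum_jv_{t_j}(x_{t_j})\,\partial_jg(x)\,\nu(dx)=-\int g\zeta\,d\nu,\qquad g\in\cD .
\end{equation}

\emph{Step 2: the deformed flow.} By dominated convergence, $v_t(u)$ is jointly continuous in $(t,u)$. Moreover $\abs{v_t(u)}\le u^{1/2}\omega(u)$, where $\omega(u)=\norm{\zeta1\{\ux\le u\}}\to0$ as $u\downarrow0$. Put $\rho=\eps^2(\omega(\eps)+\eps)$, so that $\rho=o(\eps^2)$. Treating $u\le\eps$ and $u>\eps$ separately, we get
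\[
\sup_{t\in S,\ \rho\le u\le1}\eps\abs{v_t(u)}/u\le\max\big(\omega(\eps)^{1/2},\,\eps^{1/2}\norm\zeta\big)\to0 .
\]
Let $\tilde v_t(u)=u+\eps v_t(u)$ on $[\rho,1]$, and extend it so that $\tilde v_t(u)/u$ is constant on $(0,\rho]$ and on $[1,\infty)$. Then $\tilde v_t(u)/u\to1$ uniformly. For small $\eps$ define
\[
\psi_t(u)=\exp\int_1^u\frac{dy}{\tilde v_t(y)},\qquad\chi_\tau(x)_t=\psi_t^{-1}\big(e^\tau\psi_t(x_t)\big).
\]
Each $\psi_t$ is a $C^1$-diffeomorphism of $(0,\infty)$ that fixes $1$, and we let it fix $\infty$. Both $\psi_t(u)$ and $\psi_t^{-1}(u)$ are jointly continuous, so they define a change of margins $\Psi=\Psi_\eps$. In each coordinate, $\chi_\tau$ is the flow of $\dot u=\tilde v_t(u)$. Hence $\chi_\tau(x)\ge x$ for $\tau\ge0$, and
\begin{equation}\label{eq:flow}
\chi_\tau(x)=e^\tau x\,(1+o(1))\qquad\text{as }\eps\downarrow0,\text{ uniformly in }x,\ t\text{ and }\abs\tau\le1 .
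\end{equation}

For $0\le\tau\le1$, let $M_\tau f$ be $e^\tau$ times the image of $f\nu$ under $x\mapsto\chi_\tau(x)\wedge1$, restricted to $\cC$. Put $m_\tau=M_\tau1$, so that $m_0=\bar\nu$. By construction,
\begin{equation}\label{eq:conj}
\Psi M_\tau f=\Theta_\tau\Psi M_0f .
\end{equation}
We claim that
\begin{equation}\label{eq:transport}
m_\tau-m_0=-\eps\int_0^\tau M_\sigma\zeta\,d\sigma\qquad\text{on }\cC_\rho=\{x\in\cC:\ux\ge5\rho\}.
\end{equation}

Take $g\in\cD$ that vanishes whenever one of its arguments is at most $4\rho$. By \eqref{eq:flow}, $g\circ\chi_\tau$ vanishes whenever one of its arguments is at most $\rho$. It has all properties of a score function, except that it is only once continuously differentiable. By mollification, \eqref{eq:euler} and \eqref{eq:parts} still apply to it, and they give
\[
\frac d{d\tau}\int g\circ\chi_\tau\,d\nu=\int\sum_j\tilde v_{t_j}(x_{t_j})\,\partial_j(g\circ\chi_\tau)\,d\nu=-\int(g\circ\chi_\tau)(1+\eps\zeta)\,d\nu .
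\]
So both sides of \eqref{eq:transport}, viewed as measures on $\cC$, give $g$ the same integral. By the monotone class theorem, the same holds for every bounded measurable function of finitely many coordinates that vanishes at $\one$ and whenever one of these coordinates is at most $4\rho$. Apply this to $g\,1\{\min_{t\in S_l}x_t\ge5\rho\}$, where $g\in\cD$ is arbitrary and the finite sets $S_l$ contain the sites of $g$ and increase to a dense set. Letting $l\to\infty$ proves \eqref{eq:transport}.

\emph{Step 3: square roots.} We work in the Hilbert space of expressions $f\sqrt\mu$. Such an expression is identified with $f\sqrt{d\mu/d\mu_0}\in L^2(\mu_0)$ for any dominating measure $\mu_0$. Put
\[
J_\tau f=\frac{dM_\tau f}{dm_\tau}\sqrt{m_\tau}.
\]
The density here is a conditional expectation of $f$, so $\norm{J_\tau f}\le e^{\tau/2}\norm f$.

We follow the argument of \citet{hajek72} for differentiability in quadratic mean. By \eqref{eq:transport}, the restrictions of $m_\tau$ to $\cC_\rho$ are Lipschitz in $\tau$ in total variation. They therefore have a common dominating measure. Let $\dot p_\sigma$ be a jointly measurable density of $-\eps M_\sigma\zeta$, and let $p_0$ be a density of $m_0$. Then $p_\tau=p_0+\int_0^\tau\dot p_\sigma\,d\sigma$ is a density of $m_\tau$. The function $\dot p_\sigma$ vanishes almost everywhere on $\{p_\sigma=0\}$, and $\dot p_\sigma/\sqrt{p_\sigma}$ is jointly square integrable. Apply the chain rule to $\sqrt{p_\tau+s}$ and let $s\downarrow0$. Outside $\cC_\rho$, use $m_\tau(\cC\setminus\cC_\rho)\le5e\theta\rho=o(\eps^2)$. This gives, uniformly in $\tau\in[0,1]$,
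\begin{equation}\label{eq:root}
\sqrt{m_\tau}-\sqrt{\bar\nu}=-\frac\eps2\int_0^\tau1_{\cC_\rho}J_\sigma\zeta\,d\sigma+o(\eps).
\end{equation}

Next we show that, for fixed $\tau$ and $f\in L^2$,
\begin{equation}\label{eq:Jlimit}
J_\tau f\to f_\tau\sqrt{\bar\nu}\quad\text{as }\eps\downarrow0,\qquad\text{where }f_\tau=\Pi_1[f(e^{-\tau}\cdot)].
\end{equation}
Set $dM_\tau f/dm_\tau=0$ at $\one$. Its composition with $\chi_\tau\wedge1$ is the projection of $f$ onto the space of functions of $x\wedge\ell$ that vanish for $x\ge\ell$, where $\ell=\chi_{-\tau}(\one)$. This space lies between $\cH_{\min\ell}$ and $\cH_{\max\ell}$. By \eqref{eq:flow} and the continuity of $\Pi_\lambda$, the projection converges to $\Pi_{e^{-\tau}}f=f_\tau(e^\tau\cdot)$. For $g\in\cD$ we also have $g\circ\chi_\tau\to g(e^\tau\cdot)$ in $L^2$. Hence
\[
\norm{J_\tau f-g\sqrt{m_\tau}}\to\norm{f_\tau-g}.
\]
Since $g$ is bounded, \eqref{eq:root} gives $g\sqrt{m_\tau}\to g\sqrt{\bar\nu}$. Letting $g$ approach $f_\tau$ proves \eqref{eq:Jlimit}.

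\emph{Step 4: conclusion.} Put $\mu_\tau=M_\tau(1+\eps h')$, so that $\mu_0=(1+\eps\Pi_1h')\bar\nu$. As $h'$ is bounded, $\sqrt{\mu_\tau}=\sqrt{m_\tau}+(\eps/2)J_\tau h'+O(\eps^2)$. By \eqref{eq:root}, \eqref{eq:Jlimit} and $\cC_\rho\uparrow\cC$,
\[
\frac2\eps\big(\sqrt{\mu_\tau}-\sqrt{\mu_0}\big)\to\Pi_1\Big[h'(e^{-\tau}\cdot)-h'-\int_0^\tau\zeta(e^{-\sigma}\cdot)\,d\sigma\Big]\sqrt{\bar\nu},
\]
boundedly in $\tau\in[0,1]$. By \eqref{eq:radial}, the limit has norm at most $(1+e^{1/2})\norm{h'-\tilde h}\le\eta/2$. Thus $\lim\eps^{-1}H(\mu_\tau,\mu_0)\le\eta/4$.

By \eqref{eq:conj}, $H(\Theta_\tau\Psi\mu_0,\Psi\mu_0)=H(\mu_\tau,\mu_0)$. Lemma~\ref{lem:stable}, applied to $\Psi\mu_0$, now gives $\bfZ_\eps$ with $\limsup\eps^{-2}H(\Psi\mu_0,\bar\nu_{\bfZ_\eps})^2\le15\eta^2/16$. Finally, $\bfZ_\eps\le e\mu_0(\cC)\to e\theta$.
\end{proof}

\subsection{The bound for arbitrary tests}

\begin{theorem}\label{thm:envelope}
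Let $\varphi_n$ be any tests based on $\bfX^{(1)},\dots,\bfX^{(n)}$ that satisfy $\limsup_n\sup_{H_0(c_n)}E(\varphi_n)\le\alpha$. For every generator and every local alternative $P_n$ with direction $h$,
\[
\limsup_{n\to\infty}E_{P_n}(\varphi_n)\le1-\Phi\big(u_\alpha-I(h)^{1/2}\big).
\]
\end{theorem}

\begin{proof}
Fix $\lambda\in(1,2)$ and $\eta\in(0,1-\alpha)$. Put $\eps=(\lambda k)^{-1/2}$ and $\bfY'=(\bfY/\lambda)\wedge1$. By \eqref{eq:hom}, the law of $\bfY'$ on $\cC$ under $P_n$ is $c\lambda(1+\eps\Pi_1D_\lambda h_n)\bar\nu$. Write $D_\lambda h=h_0+h_1$ with $h_0\perp V\cR$ and $h_1\in V\cR$, so that $\norm{h_1}^2=I(D_\lambda h)$. Apply Proposition~\ref{prop:tangent} to $h_0$, and obtain $h'$, $\Psi_\eps$ and $\bfZ_\eps$.

We define two further laws $P'_n$ and $P^*_n$. Under them, the law of $\bfY'$ on $\cC$ is
\[
c\lambda(1+\eps\Pi_1h')\bar\nu\qquad\text{and}\qquad c\lambda\,\Psi_\eps^{-1}\bar\nu_{\bfZ_\eps},
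\]
respectively, and the remaining mass is at $\one$. The conditional law of $\bfY$ given $\bfY'=y$ is the same as under $P_n$. We use a version concentrated on $\{x:(x/\lambda)\wedge1=y\}$ for every $y$, taking the point mass at $\lambda y$ on the exceptional set. As before, $X_t=r_n(t,Y_t)$.

We check that $P^*_n$ satisfies $H_0(c)$ for large $n$. Since $c\lambda\bfZ_\eps\le1$ eventually, $\Psi_\eps(\bfY')$ has the law of $(W/(c\lambda\bfZ_\eps))\wedge1$. The continuous function
\[
a_t=E(Z_{\eps,t})=(\Psi_\eps^{-1}\bar\nu_{\bfZ_\eps})(x_t<1)
\]
tends to one uniformly, because $\Psi_\eps^{-1}\bar\nu_{\bfZ_\eps}\to\bar\nu$ in total variation. For large $n$ we thus have $\lambda a\ge1$, and $\bfZ^*=\bfZ_\eps/a$ is a generator bounded by $1/c$. The process $(c\lambda a_t\psi_t(Y'_t))\wedge c$ then has the law of $(W/\bfZ^*)\wedge c$. It is of the form $q_t(X_t)$, since $Y'_t$ is a nonincreasing function of $X_t$.

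The point process of those copies of $\bfY'$ that lie in $\cC$ is sufficient for the three laws. Since $nc\lambda=\eps^{-2}$, Fact 1 and Proposition~\ref{prop:tangent} show that the samples from $P'_n$ and $P^*_n$ are within total variation distance $\eta+o(1)$. Hence $\limsup E_{P'_n}(\varphi_n)\le\alpha+\eta$. We have $\norm{\Pi_1(D_\lambda h-h')}\le\norm{h_1}+\eta$, so Facts 1 and 2 yield
\[
\limsup_{n\to\infty}E_{P_n}(\varphi_n)\le1-\Phi\big(u_{\alpha+\eta}-I(D_\lambda h)^{1/2}-\eta\big).
\]
Let $\eta\downarrow0$ and $\lambda\downarrow1$, and use $D_\lambda h\to h$.
\end{proof}

\section{Testing with an unknown generator}\label{sec:adaptive}

The optimal score function in Theorem~\ref{thm:power} depends on $\nu$. To remove this dependence, fix a countable dense set of sites. For each of its finite subsets and each rational $\beta$, choose a countable $C^1$-dense set of score functions with these sites and this $\beta$. Enumerate all of them as $g_1,g_2,\dots$. The map $g\mapsto g^\circ\in L^2$ is continuous for the $C^1$-norm and, by dominated convergence, under moving the sites. So $\{g_j^\circ\}$ is dense in $\cR$ for every generator.

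\subsection{A prescribed direction}

\begin{theorem}\label{thm:adaptive}
Let $h$ be a bounded continuous function on $\X$ that vanishes for large $\ux$. There are rank tests $\varphi_n$, depending neither on the generator nor on the margins, with the following properties.
\begin{enumerate}
\item Under $H_0(c)$, $E(\varphi_n)\le\alpha$ for every $n$.
\item For every generator with $I(h)>0$, every $\xi>0$, and every local alternative with direction $\xi h$, the power converges to $1-\Phi(u_\alpha-\xi I(h)^{1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We select a score function $\hat g$ from the ranks of $n'=\lceil n/k^{1/2}\rceil$ of the observations. We compute $p_{n-n'}(\hat g)$ from the others, and reject if it is at most $\alpha$. If $n'\ge n$, we do not reject. Part (1) follows from Theorem~\ref{thm:exact} by conditioning.

Let the finite sets $S_l$ contain the sites of $g_1,\dots,g_l$ and increase to a dense set. Interpolate $1/x$ from its values on $S_l$ by a partition of unity whose supports shrink as $l\to\infty$, and call the result $1/x^{(l)}$. Put $h_l(x)=h(x^{(l)})$, with $h(\infty)=0$. By dominated convergence, $h_l\to h$ in $L^2(\nu)$ for every generator. Hence $f_l=\Pi_\cR V^*h_l$ converges to $f=\Pi_\cR V^*h$. For $j\le l$ put
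\[
Q_l(j)=\norm{g_j^\circ}^2-2\ip{Vg_j^\circ,h_l}=\norm{g_j^\circ-f_l}^2-\norm{f_l}^2 .
\]

This number depends only on the marginal of $\nu$ on $S_l$. Equivalently, it depends only on the stable tail dependence function $\ell(y)=E(\max_{t\in S_l}y_tZ_t)$, $y\in[0,1/2]^{S_l}$. Such functions form a compact set for uniform convergence, and their convergence implies vague convergence of the exponent measures \citep[Chapter 5]{resnick87}. Along a convergent sequence, the functions $g_j^\circ$ converge pointwise and have a common Lipschitz constant, so they converge uniformly. Also $\ip{g_j^\circ(\lambda\,\cdot),h_l}=O(1/\lambda)$ uniformly. Thus $Q_l(j)$ is a continuous, hence uniformly continuous, function of $\ell$.

Estimate $\ell(y)$ by $(n'c)^{-1}$ times the number of the $n'$ observations whose rank from the top is at most $n'cy_t$ at some $t\in S_l$. As $n'c\to\infty$, this estimator is consistent, uniformly in $y$ and over $H_0(c)$. This follows from Chebyshev's inequality on a finite grid, monotonicity, and the fact that $\ell$ is $1$-Lipschitz in each argument. Insert a nearest point of the compact set into $Q_l(j)$. For fixed $l$, this gives estimators $\hat Q_l(j)$ that are uniformly consistent over $H_0(c)$.

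We can therefore choose $l=l_n\to\infty$, independently of the generator, so slowly that $\max_{j\le l}\abs{\hat Q_l(j)-Q_l(j)}\to0$ in probability and $\max_{j\le l}\abs{g_j}\le\frac12\log k$ for large $n$. With probability tending to one, the estimators depend only on the observations of $\bfY$ in $\{\ux<1\}$. By Facts 1 and 2, the convergence persists under local alternatives. Let $\hat g$ be a $g_j$, $j\le l$, that minimizes $\hat Q_l(j)$. Then
\[
\norm{\hat g^\circ-f_l}^2\le\min_{j\le l}\norm{g_j^\circ-f_l}^2+o_P(1)=o_P(1),
\]
so $\hat g^\circ\to f$ in probability. Since $n'/n\to0$, part (2) follows from Theorem~\ref{thm:power}, applied conditionally, and from $\ip{Vf,h}=\norm f^2=I(h)$.
\end{proof}

\subsection{An omnibus test}

Let $\varphi_n^*$ reject if $p_n(g_j)\le2^{-j}\alpha$ for some $j\le n$. This test involves neither a generator nor a direction.

\begin{theorem}\label{thm:omnibus}
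\begin{enumerate}
\item Under $H_0(c)$, $E(\varphi_n^*)\le\alpha$ for every $n$.
\item For every generator, every $h\in L^2$ with $I(h)>0$, and every $\eta\in(0,1)$, there is an index $j$ such that
\[
\liminf_{n\to\infty}E_{P_n}(\varphi_n^*)\ge1-\Phi\big(u_{2^{-j}\alpha}-(1-\eta)\xi I(h)^{1/2}\big)
\]
for all $\alpha$, all $\xi>0$ and all local alternatives $P_n$ with direction $\xi h$.
\item Let $c$ be fixed, and let $B\to\infty$ with $B\le k^{1/2}$. If $\bfX\in C(S)$ has continuous marginal df and violates $H_0(c)$, then $E(\varphi_n^*)\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:exact} and the union bound. For part (2), choose $j$ with $\ip{Vg_j^\circ,h}\ge(1-\eta)I(h)^{1/2}\norm{g_j^\circ}>0$ and apply Theorem~\ref{thm:power}.

For part (3) put $U_t=1-F_t(X_t)$, which is a continuous process. For $g\in\cD$ consider the continuous function
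\[
\gamma_g(s)=(sc)^{-1}E\big(g(\bfU/(sc))\big),\qquad0<s\le1 .
\]
Suppose that all $\gamma_g$ are constant. Then $(sc)^{-1}$ times the law of $(\bfU/(sc))\wedge1$, with the point $\one$ removed, is a measure $\mu$ that does not depend on $s$. In particular $P(\min\bfU<sc)\le s$, so $\mu$ lives on $\cC$. Moreover $\Theta_\tau\mu=\mu$ for all $\tau$. Lemma~\ref{lem:stable} gives $\mu=\bar\nu_{\bfZ}$, and $E(Z_t)=\mu(x_t<1)=1$. After normalization, $\max\bfZ=\mu(\cC)\le1/c$. So $H_0(c)$ holds, contrary to assumption.

Hence some $\gamma_g$ is not constant. Changing the sign of $g$ if necessary, we find $s_1<s_2$ with $\gamma_g<\gamma_g(s_2)$ on $[s_1,s_2)$. Either $\gamma_g>\gamma_g(s_1)$ on more than half of $(0,s_1)$, or $\gamma_g<\gamma_g(s_2)$ on more than half of $(0,s_2)$. Replace $g$ by $-g(\cdot/s_1)$ in the first case and by $g(\cdot/s_2)$ in the second. Then $\{s:\gamma_g(s)<\gamma_g(1)\}$ has Lebesgue measure greater than $1/2$. A sequence of the $\gamma_{g_j}$ converges pointwise to $\gamma_g$, so by Fatou's lemma we may take $g$ to be one of the $g_j$. Choose $\eta>0$ and $q>1/2$ such that the open set $O=\{s:\gamma_g(s)<\gamma_g(1)-\eta\}$ has measure greater than $q$.

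Let $a\le b$ and $s=a/b$. For $u\le1$, the number of observations in block $a$ with $U_t\le usc$ is binomial with mean $uk_b$. The sum of $g(\bfU^{(i)}/(sc))$ over block $a$ is a sum of $n$ bounded iid terms, with mean $k_b\gamma_g(s)$ and variance $O(k_b)$. Apply Bernstein's inequality to this sum, and to the counts on a finite grid of values $u$, and take the union over the at most $k$ pairs $(a,b)$. Since $g$ is Lipschitz, this gives
\[
\max_{a\le b\le B}\abs{A_{a,b}/k_b-\gamma_g(a/b)}\to0\qquad\text{in probability}.
\]
For all $b$ beyond some $b_0$, more than $qb$ of the points $a/b$ lie in $O$. With probability tending to one, we thus have $p_b\ge q$ for all $b_0<b\le B$. For $b\le b_0$ we use $p_b\ge W'_b/b$. As $\sum_b\pi_b^{1/2}\to\infty$, it follows that $T_n(g)\to\infty$ in probability, while $\eps_n(g)\to0$.
\end{proof}

Fix a desired power $\gamma$. By Theorem~\ref{thm:envelope}, every test needs $\xi^2I(h)\ge(u_\alpha+\Phi^{-1}(\gamma))^2$ to reach it. By part (2), the omnibus test reaches it once $(1-\eta)^2\xi^2I(h)\ge(u_{2^{-j}\alpha}+\Phi^{-1}(\gamma))^2$. The asymptotic relative efficiency is the ratio of the required values of $\xi^2$. Since $u_{2^{-j}\alpha}/u_\alpha\to1$ and $\eta$ is arbitrary, it tends to one as $\alpha\downarrow0$. This holds for every generator and every direction with $I(h)>0$, though not uniformly in them.

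\section{Testing in two parametric models}\label{sec:models}

\citet{af12} consider $\bfX=\max(-W/\bfZ,M)$ with a constant $M<0$ and a nonuniform $W$. This fits Definition~\ref{def:alt} with $\bfY=W/(c\bfZ)$ and $r_n(t,y)=\max(-cy,M)$.

In their exponential family, $W$ has a density proportional to $\exp(\vartheta T(u))$, where $T$ is bounded and has a limit at zero, and $\vartheta_n$ is a constant multiple of $k^{-1/2}$. The direction $h$ is then constant on $\{\ux<2\}$. So $V^*h$ vanishes there, and $I(h)=0$. By Theorem~\ref{thm:envelope}, no test of $H_0(c)$ has asymptotic power above its level. The failure of their omnibus test in this family is thus shared by every test that is valid for unknown generator and margins.

In their $\delta$-neighborhood model, $W$ has density $1+\vartheta u^\delta(1+o(1))$ near zero, and $\vartheta_n=\xi(nc^{1+2\delta})^{-1/2}$. If the generator is normalized, then $W=c\theta\min\bfY$. The direction is therefore $\xi\theta^\delta h_\delta$, where $h_\delta(x)=\ux^\delta$ on $\{\ux<2\}$. After cutting off $h_\delta$ continuously, Theorem~\ref{thm:adaptive} provides one test that is asymptotically optimal for all $\xi>0$, all margins, and all normalized generators with $I(h_\delta)>0$.

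\begin{proposition}\label{prop:br}
For every generator,
\[
I(h_\delta)\le\Big(\frac\delta{1+\delta}\Big)^4\frac\theta{1+2\delta}.
\]
Equality holds if $S=[0,1]$ and $\nu$ is the Brown--Resnick exponent measure, that is, the generator is the normalized version of $\exp(\mathsf B_t-t/2)$ for a Brownian motion $\mathsf B$.
\end{proposition}

\begin{proof}
On $\{\ux<1\}$ we have $V^*h_\delta=\delta(1+\delta)^{-1}h_\delta$. By \eqref{eq:euler}, $1\{\ux<1\}\perp\cR$. Hence $I(h_\delta)=\delta^2(1+\delta)^{-2}\norm{\Pi_\cR f_0}^2$, where
\[
f_0=\Big(\ux^\delta-\frac1{1+\delta}\Big)1\{\ux<1\},\qquad\norm{f_0}^2=\frac{\theta\delta^2}{(1+\delta)^2(1+2\delta)} .
\]
This proves the inequality. For equality we must show that $f_0\in\cR$. Let $\zeta\perp\cR$, and let $v_t$ be as in \eqref{eq:parts}.

Fix $s<1$ and put $t=s+\sigma^2$. Under $\nu$, the process $\log(x_{s+u}/x_s)-u/2$, $u\ge0$, is a Brownian motion independent of $x_s$. Let $G$ be its value at $\sigma^2$, divided by $\sigma$. Choose a smooth even function $\phi$ with compact support such that $E\phi(G)=0$ and $E(G\phi'(G))=1$; by symmetry, $E\phi'(G)=0$. Let $r$ be smooth with compact support in $(-\infty,0)$. For small $\sigma$, the function $g(x)=x_s^{-1}r(\log x_s)\phi(G)$ belongs to $\cD$.

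In \eqref{eq:parts}, the term of the site $s$ vanishes by independence. With $w_t(y)=e^{-y}v_t(e^y)$, the remaining identity reads
\[
\int g\zeta\,d\nu=-E\Big(\phi'(G)\int\frac{r(y-\sigma G-\sigma^2/2)-r(y)}\sigma\,w_t(y)\,dy\Big).
\]
Let $\sigma\downarrow0$. The left side tends to zero by Blumenthal's zero-one law and $E\phi(G)=0$. The right side tends to $\int r'w_s\,dy$. So $w_s$ is constant, which means that $v_s$ is linear. By continuity this also holds for $s=1$.

Now \eqref{eq:parts} and \eqref{eq:hom} give $\ip{g(\lambda\,\cdot),\zeta}=\lambda^{-1}\ip{g,\zeta}$ for $\lambda\ge1$ and all $g\in\cD$, hence for all $g\in\cH_1$. Taking $g=1\{\ux<1\}$ shows that $\int1\{\ux<u\}\zeta\,d\nu$ is proportional to $u$ for $u\le1$. Therefore $\ip{f_0,\zeta}=0$, and $f_0\in\cR$.
\end{proof}

If the generator and the margins were known, the information in the exceedances would be $\norm{\Pi_1h_\delta}^2=\theta/(1+2\delta)$. Not knowing them leaves at most the fraction $(\delta/(1+\delta))^4$ of this information. For the Brown--Resnick generator exactly this fraction remains, and the rank test of Theorem~\ref{thm:adaptive} recovers all of it.

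\end{document}
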